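\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp balance conditions for the regularity of probability laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parindent 0pt
\parskip 4pt

\textbf{Abstract.}
The criterion of Bally and Caramellino says that a measure has a density in an Orlicz--Sobolev space if it is approximated fast enough, in a weak distance, by functions of controlled Sobolev norm. We find the necessary and sufficient condition on the rate of approximation. It holds in every dimension, for all orders of differentiation, all doubling Young functions and all doubling rates. For probability laws we prove a dichotomy, decided by an explicit series. Either every law approximated at the given rate has a density in $L\log L$, or some singular law is approximated at this rate. The same series gives the exact threshold when the approximating laws are controlled through integration by parts weights.

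\tableofcontents

\section{Introduction}

Malliavin calculus derives the regularity of the law of a random vector $F$ from identities of the form $\E(\partial_\alpha\varphi(F))=\E(\varphi(F)Z_\alpha)$. Often these are available only for approximations $F_n$ of $F$, with weights which explode as $n\to\infty$. Fournier and Printems \cite{FP} showed that a density may survive if the convergence is fast compared with the explosion. Debussche and Romito \cite{DR} replaced their Fourier argument by one in Besov spaces, which needs a margin of a power (see also \cite{Ro}). The interpolation argument of Bally and Caramellino \cite{BC1,BC2} needs only a logarithmic margin.

Let us recall their criterion. Let $d_k$ be the distance dual to $C_b^k(\R^d)$, let $e$ be a doubling Young function, and put $\beta_e(t)=t/e^{-1}(t)$. Suppose that for every large $R$ the measure $\mu$ is at $d_k$-distance $O(\omega(R))$ from the ball of radius $R$ in a weighted version of the Orlicz--Sobolev space $W^{m+q,e}$, with $m$ even. Theorem 2.4 of \cite{BC1} gives $\mu\in W^{q,e}$ when $\omega$ is the rate
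\begin{equation}\label{BC}
\omega^{(a)}(R)=\frac{R}{L_a(R)^{1+\frac{k+q}{m}}\,\beta_e\big(L_a(R)^{d/m}\big)},\qquad L_a(R)=R(\ln R)^a,
\end{equation}
for some $a>1$. Theorem 2.17 there is a version with integration by parts weights. For the existence of a density the authors take $q=0$ and $e(t)\asymp t\ln t$. The required rate is then $R^{-k/m}(\ln R)^{-\kappa}$ with $\kappa>2+k/m$.

The purpose of this paper is to determine exactly which rates suffice. Theorem \ref{main}, completed by Proposition \ref{TV} when $k=q=0$, gives a necessary and sufficient condition. It needs no weights, and the Young function in the conclusion may differ from $e$. Theorem \ref{tests} reduces the condition to a numerical series in the main cases, in particular for all Young functions when $m\geq k+q$.

For $e(t)\asymp t^p(\ln t)^\gamma$ and signed measures, the exact range in (\ref{BC}) turns out to be $a>1/p$. For probability laws positivity can enlarge this range, and Corollary \ref{exponent} gives it exactly. In the $L\log L$ case above it is $\kappa>1+k/m$.

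Theorems \ref{laws} and \ref{IBP} settle the existence of a density. Suppose for instance that the approximating laws satisfy integration by parts formulas of order $m$, with weights of $L^p$ norm at most $R$. Then the rate $R^{-k/m}(\ln R)^{-\kappa}$ forces a density in $L\log L$ if
\begin{equation}\label{kappa}
\kappa>\max\Big\{1+\frac{k}{mp},\ \frac12+\frac{k}{2m}\Big\},
\end{equation}
and otherwise it allows a singular law. So for approximation in $d_1$ by laws of Fisher information at most $R^2$, the threshold is $R^{-1}(\ln R)^{-3/2}$ in every dimension.

Several results on function spaces are close to ours. The gain from $\ell^1$ to $\ell^p$ summability in the $L^p$ case is the phenomenon behind Franke's embedding \cite{Fr}. The maximum in (\ref{kappa}) reflects the exponent $\min(p,2)$ in the description of the Besov spaces contained in $L^1_{loc}$, due to Sickel and Triebel \cite{ST} and extended by Caetano and Leopold \cite{CL}. Real interpolation between Besov spaces of different integrability is studied in \cite{DSSVY,YYZH}, and inequalities between weak and strong distances of laws in \cite{BKZ}. Here we have to treat arbitrary Young functions and rates, and to take positivity into account.

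We use wavelets in place of the Hermite expansions of \cite{BC1}. The main step is Lemma \ref{sort}, which attaches each wavelet coefficient to the one approximation that is balanced for it. Selections of cubes at the $L^1$ endpoint of interpolation inequalities appear in \cite{CDDD,LRS}. The gain for positive measures rests on the argument of Stein's $L\log L$ theorem \cite{St1}. Our singular laws are infinite products in the spirit of Riesz and Kakutani \cite{Ka}.

Section \ref{sect-crit} contains the statements and the proofs of sufficiency. The counterexamples are built in Section \ref{sect-opt}, and the explicit conditions are derived in Section \ref{sect-expl}. The Appendix contains a lemma on lacunary sums and the case $k=q=0$.

\section{The regularity criterion}\label{sect-crit}

\subsection{Notation and main results}

Unless stated otherwise, measures are finite signed measures on $\R^d$. We identify them with their densities when these exist. The constants $C,c>0$ do not depend on the running indices, and $\asymp$ means comparability. A function is almost increasing (decreasing) if it is comparable to a non decreasing (non increasing) one.

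Let $\mathcal E$ be the class of even convex functions $e:\R\to\R_+$ with $e(0)=0$, $e(1)=1$ and $e(2t)\leq Ce(t)$. It contains $|t|$ and, up to normalization, all Young functions of \cite{BC1}. For $e\in\mathcal E$ there is $P\geq1$ such that
\begin{equation}\label{growth}
s\,e(t)\leq e(st)\leq s^Pe(t),\qquad s\geq1.
\end{equation}
We use the same $P$ for all the Young functions in play. The function $\beta_e(t)=t/e^{-1}(t)$ is non decreasing. We put
\[
\|f\|_{(e)}=\inf\Big\{\lambda>0:\int e(f/\lambda)\leq1\Big\},\qquad
\|f\|_{j,(e)}=\sum_{|\alpha|\leq j}\|\partial_\alpha f\|_{(e)},
\]
and denote the corresponding spaces by $L^e$ and $W^{j,e}$. Further
\[
\|\mu\|_{-k}=\sup\Big\{\int\varphi\,d\mu:\varphi\in C^\infty,\ \sum_{|\alpha|\leq k}\|\partial_\alpha\varphi\|_\infty\leq1\Big\},\qquad d_k(\mu,\nu)=\|\mu-\nu\|_{-k}.
\]

We fix integers $k,q\geq0$ and $m\geq1$, and $e\in\mathcal E$. Our $m$ is the $2m$ of \cite{BC1}. A \emph{rate} is a non increasing function $\omega:[1,\infty)\to(0,1]$ with $\omega(1)=1$, $\omega(\infty)=0$ and $\omega(R)\leq C\omega(2R)$. Only its values for large $R$ matter. We define
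\[
M(R)=\{f\in L^1:\|f\|_{m+q,(e)}\leq R\},\qquad
B_\omega=\Big\{\mu:\sup_{R\geq1}\frac{d_k(\mu,M(R))}{\omega(R)}<\infty\Big\}.
\]
Then $B_\omega$ is a vector space. The criterion is expressed through
\[
\ell=k+q,\qquad \theta=\frac{\ell}{\ell+m},\qquad \psi(t)=t^{1-\theta}e^{-1}(t)^\theta,
\]
and the sequences $\omega_n=\omega(2^n)$ and $A_n=2^{n\theta}\omega_n^{1-\theta}$, $n\geq0$. The function $\psi$ is concave. We define $\tau_n$ and $H_n$ by
\begin{equation}\label{tau}
\tau_n^{(\ell+m)/d}\beta_e(\tau_n)=\frac{2^n}{\omega_n},\qquad H_n(t)=A_n\psi(t\wedge\tau_n).
\end{equation}
One has $\tau_0=1$ and $1+c\leq\tau_{n+1}/\tau_n\leq C$. With $\varepsilon_n=2^n\tau_n^{-m/d}$,
\begin{equation}\label{eps}
H_n(t)\leq\varepsilon_ne^{-1}(t),\qquad h_n:=H_n(\tau_n)=\varepsilon_ne^{-1}(\tau_n).
\end{equation}

\textbf{Condition $(C_\Phi)$}, for $\Phi\in\mathcal E$. \emph{For every sequence $\xi=(\xi_n)$ of non negative random variables with $\sup_n\E\xi_n<\infty$,}
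\[
\E\,\Phi(T_\xi)<\infty,\qquad\text{\emph{where}}\quad T_\xi=\Big(\sum_nH_n(\xi_n)^2\Big)^{1/2}.
\]

\begin{theorem}\label{main}
Let $\ell\geq1$, let $e,\Phi\in\mathcal E$ and let $\omega$ be a rate.

i) $B_\omega\subset W^{q,\Phi}_{loc}$ if and only if $(C_\Phi)$ holds.

ii) $B_\omega\subset W^{q,e}$ if and only if $(C_e)$ holds.

iii) If $(C_\Phi)$ fails, the counterexample in i) and its approximations can be taken with supports in a fixed compact set. If moreover $R^\eta\omega(R)$ is almost decreasing for some $\eta>k/(m+q)$, the counterexample can be taken to be a probability law.
\end{theorem}

By iii), the condition stays the same if one uses the weighted norms of \cite{BC1}.

To make it explicit, let $\Phi_2(t)=t^2$ on $[0,1]$ and $\Phi_2(t)=\Phi(t)$ on $[1,\infty)$, and set
\[
\Lambda_n=\max_{1\leq t\leq\tau_n}\frac{\Phi_2(A_n\psi(t))}{t}.
\]

\begin{theorem}\label{tests}
Let $\ell\geq1$. Then
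\[
(C_\Phi)\quad\Longrightarrow\quad\sum_n\Lambda_n<\infty\quad\Longrightarrow\quad\sum_n\frac{\Phi(h_n)}{\tau_n}<\infty.
\]
The first implication is an equivalence in each of the following cases.

a) $\Phi(t)/t^2$ is almost decreasing on $[1,\infty)$.

b) $m\geq k+q$.

c) For some $1\leq s<s'$, both $\psi(t)^s/t$ and $\Phi(t)/t^{s'}$ are almost increasing on $[1,\infty)$. In this case the second implication is an equivalence too.
\end{theorem}

\begin{remark}\label{compare}
By (\ref{eps}) and the triangle inequality, $\sum\varepsilon_n<\infty$ implies $(C_e)$. The rate (\ref{BC}) has $\tau_n=L_a(2^n)^{d/m}$, so $\varepsilon_n\asymp n^{-a}$. The hypothesis $a>1$ of \cite{BC1} is therefore this particular case.
\end{remark}

We turn to probability laws. Define
\[
G(A)=\sup_{t\geq1}\frac{\min\{A\psi(t),(A\psi(t))^2\}}{t},\qquad
\widehat\Phi(t)=t\int_1^{t\vee1}\frac{\Phi(\lambda)}{\lambda^2}\,d\lambda.
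\]
For $s\geq1$ one has $sG(A)\leq G(sA)\leq s^2G(A)$. Neither $G$ nor $A_n$ depends on the dimension.

\begin{theorem}\label{laws}
Let $q=0$ and $k\geq1$.

i) Under $(C_\Phi)$, every probability law in $B_\omega$ has a density $f$ with $\int\widehat\Phi(f)<\infty$.

ii) If $\sum_nG(A_n)<\infty$, every probability law in $B_\omega$ has a density $f$ with $\int f\ln^+f<\infty$.

iii) If $\sum_nG(A_n)=\infty$, then $B_\omega$ contains a singular probability law.
\end{theorem}

The next statement covers all the classes $\mathcal E_{\alpha,\gamma}$ of \cite{BC1}.

\begin{corollary}\label{exponent}
Let $\ell\geq1$, and let $e(t)\asymp t^p(\ln t)^\gamma$ at infinity, with $p\geq1$ and $\gamma\geq0$.

i) $B_\omega\subset W^{q,e}$ if and only if $\sum_n\varepsilon_n^p<\infty$. For the rate (\ref{BC}), with $a\in\R$, this means $a>1/p$.

ii) All probability laws in $B_{\omega^{(a)}}$ belong to $W^{q,e}$ if and only if $a>a_*$, where
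\[
a_*=\frac1p\quad\text{if }p>1\text{ or }q\geq1,\qquad
a_*=\Big(1-\frac{\gamma m}{m+k}\Big)_+\quad\text{if }p=1\text{ and }q=0.
\]
\end{corollary}

\textbf{Example 1.} Let $e(t)=|t|^p$. Then $\psi(t)=t^{1/p_\theta}$ with $1/p_\theta=1-\theta+\theta/p$, and $G(A)=A^{p_\theta\wedge2}$ for $A\leq1$. For $q=0$ and $\omega(R)=R^{-k/m}(\ln R)^{-\kappa}$ we have $A_n\asymp n^{-\kappa(1-\theta)}$. So $\sum G(A_n)<\infty$ is exactly (\ref{kappa}).

\textbf{Example 2.} Let $e(t)\asymp t\ln t$, with $q=0$ and the same rate. The conclusion $\mu\in L^e$ holds for all signed measures if and only if $\kappa>2+k/m$, and for all probability laws if and only if $\kappa>1+k/m$. Here $G(A)\asymp A(\ln(2/A))^{-\theta}$ for $A\leq1$, so singular laws appear already at $\kappa=1+k/m$.

For arbitrary $\Phi$ and $\omega$, Theorem \ref{laws} i) is only asserted as a sufficient condition. Sharpness within probability laws is proved in the cases of Theorem \ref{main} iii), Theorem \ref{laws} iii) and Corollary \ref{exponent}.

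\subsection{Wavelet expansions and density estimates}

We use a tensor product Daubechies basis of class $C^{\ell+m+1}$; see \cite{Me}. Let $\mathcal D$ be the set of dyadic cubes $Q$ of side $r_Q\leq1$, each repeated $2^d-1$ times. The wavelets $\zeta_Q$, $Q\in\mathcal D$, are normalized by $\int\zeta_Q^2=|Q|$. Let $\widetilde Q$ be the concentric dilation of $Q$ by a large odd integer $D$. Because of the vanishing moments, for each $Q$ there are a direction $i$ and a function $\bar\zeta_Q$ supported in $\frac12\widetilde Q$ such that
\begin{equation}\label{wav}
\zeta_Q=r_Q^m\partial_i^m\bar\zeta_Q,\qquad|\bar\zeta_Q|\leq C,\qquad|\partial_\alpha\zeta_Q|\leq Cr_Q^{-|\alpha|}\quad(|\alpha|\leq\ell).
\end{equation}
For a sequence $\mathbf c=(c_Q)$ we put
\[
\Sigma\mathbf c=\sum_Qc_Q\zeta_Q,\qquad S\mathbf c=\Big(\sum_Qc_Q^21_Q\Big)^{1/2}.
\]
If $u=\partial_\alpha\mu$ with $|\alpha|\leq q$, then $u=u_0+\Sigma\mathbf c$ as distributions. Here $c_Q=\langle u,\zeta_Q\rangle/|Q|$, and $\|u_0\|_1+\|u_0\|_\infty\leq C|\mu|(\R^d)$.

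Let $f^*=\sup_{t>0}|g_t*f|$, where $g_t$ is the heat kernel. We need two classical facts:
\begin{align}
&\|(\Sigma\mathbf c)^*\|_s\leq C_s\|S\mathbf c\|_s,\qquad 1\leq s<\infty,\label{W1}\\
&|\{S\mathbf c>\lambda\}|\leq C\|f\|_1/\lambda\quad\text{if $\mathbf c$ is the coefficient sequence of }f\in L^1.\label{W2}
\end{align}
The first combines the wavelet and maximal characterizations of $H^1$ and $L^s$; see \cite[Ch. 5, 6]{Me} and \cite[Ch. III]{St2}. The second is the Calder\'on--Zygmund theorem \cite[Ch. I]{St2} for the $\ell^2$-valued kernel $(1_Q(x)\zeta_Q(y)/|Q|)_Q$.

The first lemma is the wavelet form of an inequality of Burkholder, Davis and Gundy.

\begin{lemma}\label{BDG}
If $S\mathbf c\in L^\Phi$, then $\Sigma\mathbf c$ converges in $L^\Phi$ and $\int\Phi((\Sigma\mathbf c)^*)\leq C\int\Phi(S\mathbf c)$.
\end{lemma}

\textbf{Proof}. It suffices to treat finite sequences. Given $\lambda>0$, write $\mathbf c=\mathbf c'+\mathbf c''$, where $\mathbf c'$ keeps the cubes $Q$ with $\sum_{Q'\supseteq Q}c_{Q'}^2\leq\lambda^2$. Then
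\begin{equation}\label{split}
S\mathbf c'\leq\lambda\wedge S\mathbf c,\qquad S\mathbf c''\leq S\mathbf c\,1_{\{S\mathbf c>\lambda\}}.
\end{equation}
Fix $s>P$. Since $(x+y-\lambda)_+\leq\lambda^{1-s}x^s+y$ for $x,y\geq0$, (\ref{W1}) gives
\[
\int((\Sigma\mathbf c)^*-\lambda)_+\leq C\int\min\{S\mathbf c,\lambda^{1-s}(S\mathbf c)^s\}.
\]
Integrate against the measure $d\Phi'(\lambda)$ on $[0,\infty)$, with the atom $\Phi'(0+)$ at $0$. The left side becomes $\int\Phi((\Sigma\mathbf c)^*)$. On the right, (\ref{growth}) gives
\[
\int\min\{t,\lambda^{1-s}t^s\}\,d\Phi'(\lambda)\leq Ct\sum_{j\geq0}2^{j(1-s)}\Phi'(2^{j+1}t)\leq C\Phi(t).\qquad\square
\]

We now come to the main estimate. It is stated for a general reference measure, as this is needed in Section \ref{sect-IBP}.

\begin{lemma}\label{sort}
Let $\sigma$ be a locally finite positive measure with full support, and let $\nu_n$ be positive measures with bounded masses. Put $t_{n,Q}=\nu_n(\widetilde Q)/\sigma(\widetilde Q)$ and suppose that, for all $n\geq0$ and $Q\in\mathcal D$,
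\begin{equation}\label{hyp}
0\leq b_Q\leq\max\{\omega_nr_Q^{-\ell}t_{n,Q},\ 2^nr_Q^me^{-1}(t_{n,Q})\}.
\end{equation}
Then $\{Q:b_Q>0\}$ has a partition $(\mathcal D_n)_{n\geq0}$ with the following properties, where $S_n^2=\sum_{Q\in\mathcal D_n}b_Q^21_{\widetilde Q}$.

i) For $Q\in\mathcal D_0$ one has $b_Q\leq r_Q^me^{-1}(t_{0,Q})$, and also $b_Q\leq r_Q^m$ if $r_Q<1$.

ii) For $n\geq1$ there is $\rho_n\geq0$ with $\int\rho_n\,d\sigma\leq C$ and
\[
S_n\leq C\min\{\sup\nolimits_Qb_Q,\ A_n\psi(\rho_n)\}.
\]

iii) If $\sigma$ is the Lebesgue measure, then $\rho_n\leq C\tau_n$.
\end{lemma}

\textbf{Proof}. \textbf{Step 1.} Fix $Q$ with $b_Q>0$ and put
\[
x_n=b_Qr_Q^\ell/\omega_n,\qquad y_n=e(2^{-n}r_Q^{-m}b_Q).
\]
Hypothesis (\ref{hyp}) says that $t_{n,Q}\geq x_n\wedge y_n$. Also
\begin{equation}\label{ratio}
y_n/x_n=\beta_e(y_n)\,\omega_n2^{-n}r_Q^{-\ell-m}.
\end{equation}
We place $Q$ in $\mathcal D_n$ if $n$ is the first index with $y_n\leq x_n$, and we write $y_Q=y_n$. Thus $y_Q\leq t_{n,Q}$. If $n=0$ and $r_Q<1$, then (\ref{ratio}) gives $\beta_e(y_Q)<1=\beta_e(1)$, so $y_Q<1$. This proves i).

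If $n\geq1$, then $y_{n-1}>x_{n-1}$, and the doubling of $e$ and $\omega$ gives $x_n\asymp y_n$. Hence
\begin{equation}\label{bal}
\beta_e(y_Q)\asymp\frac{2^nr_Q^{\ell+m}}{\omega_n},\qquad
b_Q=(\omega_nr_Q^{-\ell}x_n)^{1-\theta}(2^nr_Q^me^{-1}(y_Q))^\theta\leq CA_n\psi(y_Q).
\end{equation}
By the first relation there is an integer $J$ such that $Q,Q'\in\mathcal D_n$ and $r_{Q'}\leq2^{-J}r_Q$ imply $y_{Q'}<y_Q$. For such cubes
\begin{equation}\label{decay}
b_{Q'}\leq(r_{Q'}/r_Q)^mb_Q.
\end{equation}

\textbf{Step 2.} We use the lattice argument of \cite{LN}. Write $\widetilde Q=2^{-j}(z+[0,D)^d)$ with $z\in\Z^d$, and give it the label $2^{-j}z$ in $(\Z/D\Z)^d$, where $2$ is invertible. The cubes of a given size and label tile $\R^d$, and bisection preserves the label. So $\mathcal D$ splits into a bounded number of families in each of which the $\widetilde Q$ are distinct, are nested or disjoint, and have side ratios which are powers of $2^J$.

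Fix $n\geq1$. In each family select the cubes of $\mathcal D_n$ for which $\widetilde Q$ is maximal. Let $\mathcal F_n$ be the set of all selected cubes, and put $\rho_n=\sum_{Q\in\mathcal F_n}y_Q1_{\widetilde Q}$. The selected cubes have bounded overlap, so
\[
\int\rho_n\,d\sigma\leq\sum_{Q\in\mathcal F_n}\nu_n(\widetilde Q)\leq C.
\]
By (\ref{decay}), $S_n^2\leq C\sum_{Q\in\mathcal F_n}b_Q^21_{\widetilde Q}$, and ii) follows from (\ref{bal}).

For the Lebesgue measure $y_Q\leq t_{n,Q}\leq Cr_Q^{-d}$. Then (\ref{bal}) gives $y_Q^{(\ell+m)/d}\beta_e(y_Q)\leq C2^n/\omega_n$, so $y_Q\leq C\tau_n$. $\square$

\textbf{Proof of sufficiency in Theorem \ref{main}.} \textbf{Step 1. The coefficients.} Let $\mu\in B_\omega$, and take $f_n\in M(2^n)$ with $d_k(\mu,f_n)\leq C\omega_n$. The theorems of Hahn--Banach and Riesz give positive measures $\nu_n'$ of bounded mass such that
\begin{equation}\label{HB}
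|\langle\mu-f_n,\varphi\rangle|\leq\omega_n\int\sum_{|\alpha|\leq k}|\partial_\alpha\varphi|\,d\nu_n',\qquad\varphi\in C_c^k.
\end{equation}
Let $\nu_n=\nu_n'+e(2^{-n}\sum_{|\alpha|\leq m+q}|\partial_\alpha f_n|)\,dx$. Fix $|\alpha|\leq q$ and let $\mathbf c$ be the coefficient sequence of $\partial_\alpha\mu$. We apply (\ref{HB}) to $\varphi=\partial_\alpha\zeta_Q$. In $\langle\partial_\alpha f_n,\zeta_Q\rangle$ we integrate by parts $m$ times using (\ref{wav}), and then apply Jensen's inequality. This gives
\[
|c_Q|\leq C\omega_nr_Q^{-\ell}t_{n,Q}+C2^nr_Q^me^{-1}(t_{n,Q}),\qquad t_{n,Q}=\nu_n(\widetilde Q)/|\widetilde Q|.
\]
Lemma \ref{sort} applies to a small multiple of $|c_Q|$, and yields
\[
S\mathbf c\leq CS_0+CT,\qquad T=\Big(\sum_{n\geq1}H_n(\rho_n)^2\Big)^{1/2}.
\]
By part i) of the lemma, $S_0$ is bounded. It also belongs to $L^e$, because the cubes of side $2^{-j}$ contribute at most $C2^{-jm}$ to its norm.

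\textbf{Step 2. The local statement.} We use $(C_\Phi)$ on a set $E$ with the normalized Lebesgue measure, and get
\begin{equation}\label{finite}
\int_E\Phi(T)+\int_E\Phi(S\mathbf c)<\infty\qquad\text{whenever }|E|<\infty.
\end{equation}
Apply Lemma \ref{BDG} to the coefficients for which $\widetilde Q$ meets a given ball. We obtain $\partial_\alpha\mu\in L^\Phi_{loc}$.

\textbf{Step 3. The global statement.} Let $\Phi=e$. We first show that $\sum A_n<\infty$. Theorem \ref{tests}, which is proved independently in Section \ref{sect-expl}, gives $\sum\Lambda_n<\infty$. In particular $A_n\to0$.

Suppose that $n$ is large, $n^{-2}\leq A_n\leq1$ and $\Lambda_n<A_n/2$. Put $y_j=A_n^{-j}$ and $s_j=e(y_j)/y_j$. For $1\leq j\leq cn/\ln n$ the number $t=e(y_j)$ is at most $n^{2jP}\leq\tau_n$. So $H_n(t)=A_ny_js_j^{1-\theta}\geq y_{j-1}\geq1$, and
\[
A_n/2>\Lambda_n\geq e(H_n(t))/t\geq A_ns_{j-1}s_j^{-\theta}.
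\]
By induction $\ln s_j\geq\theta^{-j}\ln2$. For $j\asymp n/\ln n$ this contradicts $\ln s_j\leq\ln\tau_n\leq Cn$. Hence $A_n\leq2\Lambda_n+n^{-2}$ for large $n$.

Now $\psi(t)\leq e^{-1}(t)+t$, so $T\leq\sum A_ne^{-1}(\rho_n)+\sum A_n\rho_n\in L^e+L^1$. It follows that $T\wedge1\in L^e$ and $|\{T>1\}|<\infty$. By (\ref{finite}), $T\in L^e$, and Lemma \ref{BDG} gives $\partial_\alpha\mu\in L^e$. $\square$

Positivity enters through the next lemma. We write $\mathsf Mf(x)$ for the supremum of the averages of $f$ over the cubes containing $x$.

\begin{lemma}\label{positive}
Let $f$ be a probability density with coefficients $\mathbf c$, and let $E=\{\mathsf Mf>1\}\cup\{S\mathbf c>1\}$. Then, with constants independent of $f$, $|E|\leq C$ and
\[
\int\widehat\Phi(f)\leq2^d\int_E\Phi(\mathsf Mf)\leq C+C\int_E\Phi(S\mathbf c).
\]
\end{lemma}

\textbf{Proof}. The bound on $|E|$ follows from (\ref{W2}) and the maximal theorem. As in \cite{St1}, the maximal dyadic cubes on which $f$ has average larger than $\lambda$ show that
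\[
\int_{\{f>\lambda\}}f\leq2^d\lambda\,|\{\mathsf Mf>\lambda\}|.
\]
Integration against $\Phi(\lambda)\lambda^{-2}d\lambda$ on $(1,\infty)$ gives the first inequality.

For the second, use (\ref{split}) with $\lambda=1$. Since $f\geq0$,
\[
\mathsf Mf\leq Cf^*\leq C+C(\Sigma\mathbf c')^*+C(\Sigma\mathbf c'')^*.
\]
Let $s>P$, so that $\Phi(t)\leq1+t^s$. By (\ref{W1}) and (\ref{W2}), $\|(\Sigma\mathbf c')^*\|_s\leq C\|1\wedge S\mathbf c\|_s\leq C$. Lemma \ref{BDG} bounds the last term. $\square$

\textbf{Proof of Theorem \ref{laws} i) and ii).} Under $(C_\Phi)$ the density exists by Theorem \ref{main}, and i) follows from (\ref{finite}) and Lemma \ref{positive}. The function $\sqrt x\wedge x$ is subadditive, so
\begin{equation}\label{G}
T_\xi\wedge T_\xi^2\leq\sum_nG(A_n)(1\vee\xi_n).
\end{equation}
Thus $\sum G(A_n)<\infty$ implies $(C_\Phi)$ for $\Phi(t)=|t|$, and in this case $\widehat\Phi(t)=t\ln^+t$. $\square$

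\subsection{Integration by parts weights}\label{sect-IBP}

Let $q=0$ and $k\geq1$. We denote by $\widetilde M(R)$ the set of laws of random vectors $F$ for which there are random variables $Z_1,\dots,Z_d$ with
\[
\E(\partial_i^m\varphi(F))=\E(\varphi(F)Z_i)\quad\text{for all }\varphi\in C_c^\infty,\qquad \E\,e(Z_i/R)\leq1.
\]
Let $\widetilde B_\omega$ be the set of probability laws $\mu$ with $d_k(\mu,\widetilde M(R))=O(\omega(R))$ as $R\to\infty$.

\begin{theorem}\label{IBP}
If $\sum_nG(A_n)<\infty$, every law in $\widetilde B_\omega$ has a density $f$ with $\int f\ln^+f<\infty$. Otherwise $\widetilde B_\omega$ contains a singular law.
\end{theorem}

Theorem 2.17 of \cite{BC1} requires weights in $L^{2(d+1)}$ and moments of $F$. For $d\geq2$ its parameter $R$ also includes an additional power of the first order weights. None of this is needed here.

\textbf{Proof}. The singular law is built in Proposition \ref{singular}. Assume that the series converges, and let $\mu\in\widetilde B_\omega$. Take $F_n$ with law in $\widetilde M(2^n)$, at distance at most $C\omega_n$ from $\mu$, and with weights $Z_{n,i}$. Adding an independent Gaussian vector preserves these properties and their constants. By uniform integrability and Fatou's lemma, it is therefore enough to bound $\int f\ln^+f$ in terms of these constants when $\mu$ has a bounded positive density $f$.

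Let $\nu_n'$ be given by (\ref{HB}) for the law of $F_n$, and put
\[
\nu_n=\nu_n'+\sum_i\E\big(e(2^{-n}Z_{n,i})1_{\{F_n\in\,\cdot\,\}}\big),\qquad t_{n,Q}=\frac{\nu_n(\widetilde Q)}{\mu(\widetilde Q)},\qquad b_Q=\frac{|\langle\mu,\zeta_Q\rangle|}{\mu(\widetilde Q)}.
\]
Since $\mu\geq0$, we have $b_Q\leq C$. We claim that (\ref{hyp}) holds up to a constant factor. This is clear if $\omega_nr_Q^{-k}t_{n,Q}\geq1$. In the other case, (\ref{HB}) applied to a cutoff function shows that $\pi:=\P(F_n\in\frac12\widetilde Q)\leq C\mu(\widetilde Q)$. By (\ref{wav}), the integration by parts formula and Jensen's inequality,
\[
|\E\zeta_Q(F_n)|\leq C2^nr_Q^m\,\pi\,e^{-1}(\nu_n(\widetilde Q)/\pi)\leq C2^nr_Q^m\mu(\widetilde Q)e^{-1}(t_{n,Q}).
\]
The last step uses that $\pi e^{-1}(x/\pi)$ is non decreasing in $\pi$. Adding (\ref{HB}) for $\varphi=\zeta_Q$ proves the claim.

Lemma \ref{sort} with $\sigma=\mu$ now gives
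\[
\sum_Qb_Q^2\mu(\widetilde Q)\leq C+C\sum_{n\geq1}\int(1\wedge A_n\psi(\rho_n))^2d\mu\leq C+C\sum_nG(A_n)\leq C.
\]
On $Q$ we have $\mathsf Mf\geq\mu(\widetilde Q)/|\widetilde Q|$, and $|c_Q|=b_Q\mu(\widetilde Q)/|Q|$. Hence $\int(S\mathbf c)^2/\mathsf Mf\leq C$.

Take $\Phi(t)=|t|$ in Lemma \ref{positive}. The quantity $X=\int_E\mathsf Mf$ is finite because $f$ is bounded. By the Cauchy--Schwarz inequality $X\leq C+C\sqrt X$. So $\int f\ln^+f\leq2^dX\leq C$. $\square$

\section{Optimality}\label{sect-opt}

In this section $\ell\geq1$. Divide $\N$ into the finite blocks $\{n:2^{-j-1}<\omega_n\leq2^{-j}\}$. Let $\bar n$ be the last element of the block of $n$, and let $N$ be the set of these last elements. Then
\begin{equation}\label{blocks}
A_n\leq2\cdot2^{-\theta(\bar n-n)}A_{\bar n},\qquad\sum_{j\in N,\ j\geq n}\omega_j\leq4\omega_n.
\end{equation}
Taking partial sums, we see that a measure $\mu=\sum_{n\in N}g_n$, with convergence in $d_k$, belongs to $B_\omega$ as soon as
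\begin{equation}\label{pieces}
\|g_n\|_{m+q,(e)}\leq C2^n,\qquad\|g_n\|_{-k}\leq C\omega_n.
\end{equation}

We fix three auxiliary functions. The first is a non zero $v\in C_c^\infty((0,1)^d)$. The second is a probability density $\phi\in C_c^\infty$ which is positive on $[-1,1]^d$. The third is a kernel $K\in C_c^\infty$ with integral one and vanishing moments of orders $1,\dots,k+m$. We write $\phi_r=r^{-d}\phi(\cdot/r)$, and similarly $K_r$. The lower corner of a cube $Q$ is $x_Q$.

\subsection{Singular laws}

The following result completes the proofs of Theorems \ref{laws} and \ref{IBP}.

\begin{proposition}\label{singular}
If $\sum_nG(A_n)=\infty$, there is a probability law in $B_\omega\setminus W^{q,1}_{loc}$. It and its approximations are supported in a fixed compact set. For $q=0$ this law is singular and also belongs to $\widetilde B_\omega$.
\end{proposition}

\textbf{Proof}. In the first two steps $d=1$ and $q=0$.

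\textbf{Step 1. A periodic factor.} We claim that there is $c_0>0$ with the following property. For every small $\delta>0$ and every $n_0$ there are finitely many smooth $1$-periodic functions $\bar g_n$, with $n\in N$ and $n\geq n_0$, such that $g_n=\bar g_n^{(k)}$ and $u=\sum g_n$ satisfy on $[0,1]$
\begin{equation}\label{factor}
\|g_n\|_{m,(e)}\leq C\delta2^n,\quad\|\bar g_n\|_1\leq C\delta\omega_n,\quad\Big|\sum_{j\leq n}g_j\Big|\leq\frac12,\quad\int_0^1u^2\geq c_0.
\end{equation}

Since $\psi(t)/t$ is non increasing, there is $t_n\geq1$ such that $a_n=1\wedge A_n\psi(t_n)$ satisfies $a_n^2/t_n\geq1\wedge G(A_n)$. By (\ref{blocks}), $\sum_{n\in N}a_n^2/t_n=\infty$. Let $r_n$ be the largest power of $2$ with $r_n^m\leq a_n2^{-n}/e^{-1}(t_n)$. Using $a_n\leq A_n\psi(t_n)$ we get
\[
r_n^m\leq2^{-n},\qquad a_nr_n^{-m}\leq C2^ne^{-1}(t_n),\qquad a_nr_n^k\leq\omega_nt_n.
\]
We discard the indices with $r_nt_n>1/2$. The series still diverges, because $\sum r_n<\infty$.

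We run through the remaining indices $n\geq n_0$ in increasing order, and denote by $u$ the sum built so far. Call a dyadic interval of length $r_n$ in $[0,1]$ free if $|u|\leq1/4$ on it. If fewer than half of the intervals are free, we stop. Otherwise we choose $\lfloor1/(2r_nt_n)\rfloor$ free intervals $Q$ and put
\[
g_n(x)=\delta a_n\sum_Q\pm v^{(k)}\big((x-x_Q)/r_n\big).
\]
The signs are chosen so that each term has a non negative scalar product with $u$. The first three bounds in (\ref{factor}) hold, and $\int u^2$ increases by at least $c\delta^2a_n^2/t_n$. Since $|u|\leq1/2$, the procedure stops at some index $n$.

On an interval $Q$ of length $r$ one has $r\sup_Q|u|\leq C\int_Q|u|+Cr^m\int_Q|u^{(m)}|$. Summing over the intervals which are not free gives
\[
1/8\leq C\|u\|_1+Cr_n^m\|u^{(m)}\|_1\leq C\|u\|_1+C\delta.
\]
For small $\delta$ this yields the last bound in (\ref{factor}).

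\textbf{Step 2. The product.} Let $p_0(x)=c\exp(-\frac1{x(1-x)})1_{(0,1)}(x)$ be a probability density. We define
\[
p_{s+1}(x)=p_s(x)\big(1+u_s(\lambda_sx)\big),
\]
where $u_s$ comes from Step 1 with parameters $\delta_s$ and $n_s$. We choose $\lambda_s$, $\delta_s$ and $n_s$ in this order.

Every $u$ from Step 1 has mean zero, so $\int_0^1\sqrt{1+u}\leq1-2c_1$ for a fixed $c_1>0$. Therefore a large integer $\lambda_s$, depending only on $p_s$, ensures that $\int\sqrt{p_{s+1}}\leq(1-c_1)\int\sqrt{p_s}$.

Next we take $\delta_s$ so small that the functions $\widetilde g_n=p_s\,g_n(\lambda_s\,\cdot)$ satisfy (\ref{pieces}) with $C=1$. We take $n_s$ larger than all indices used before. The non negative functions $f_n=p_0+\sum_{j\leq n}\widetilde g_j$ then converge in $d_k$ to a positive measure $\mu\in B_\omega$. If $n_0$ is large, all their masses are at least $1/2$.

Let $\chi_s$ be smooth, with $1_{\{p_s\geq2\}}\leq\chi_s\leq1_{\{p_s>1\}}$. Both $\int\chi_s$ and $\int(1-\chi_s)p_s$ are at most $2\int\sqrt{p_s}$. Since $d_k(\mu,p_s)\leq4\omega_{n_s}$, large values of $n_s$ give
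\[
\sum_s\int\chi_s\,dx<\infty,\qquad\sum_s\int(1-\chi_s)\,d\mu<\infty.
\]
So $\chi_s\to0$ Lebesgue almost everywhere and $\chi_s\to1$ $\mu$-almost everywhere. Thus $\mu$ is singular.

It remains to estimate the weights. For $n_s\leq n<n_{s+1}$ we have $f_n=p_s(1+u(\lambda_s\,\cdot))$, where $u$ is a partial sum with $|u|\leq1/2$ and $\|u\|_{m,(e)}\leq C\delta_s2^n$. Hence on $(0,1)$
\[
\frac{|f_n^{(m)}(x)|}{f_n(x)}\leq\frac{C_s}{(x(1-x))^{2m}}\Big(1+\sum_{i\leq m}|u^{(i)}(\lambda_sx)|\Big),
\]
where $C_s$ depends only on $p_s$ and $\lambda_s$. The function $(x(1-x))^{-2mP}p_s(x)$ is bounded. So (\ref{growth}) gives
\[
\int e\big(2^{-n}f_n^{(m)}/f_n\big)f_n\leq C_s(2^{-n}+\delta_s)\leq\frac12
\]
if $\delta_s$ is small and $n_s$ is large. After normalization $f_n\in\widetilde M(2^n)$. The masses of $f_n$ and $\mu$ differ by $O(\omega_n)$, so the normalized $\mu$ belongs to $\widetilde B_\omega$.

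\textbf{Step 3. The general case.} For $q\geq1$, apply the above with $(k+q,0)$ in place of $(k,q)$. This does not change $A_n$ or $G$. Let $I\nu(x)=\nu((-\infty,x])$, and let $\chi\in C_c^\infty$ be non negative and equal to one near $[0,1]$. On measures supported in $[0,1]$, the map $\nu\mapsto\chi I^q\nu$ preserves positivity. It is bounded from $\|\cdot\|_{-k-q}$ to $\|\cdot\|_{-k}$, and from $W^{m,e}$ to $W^{m+q,e}$. So $\chi I^q\mu\in B_\omega$, and its $q$-th derivative equals $\mu$ near $[0,1]$. We normalize it. For $d>1$ we take the product with $d-1$ copies of $p_0$. $\square$

\subsection{Necessity of the condition}

\textbf{Proof of necessity and of iii) in Theorem \ref{main}.} Suppose that $\E\Phi(T_\xi)=\infty$. By Proposition \ref{singular} we may assume that $\sum G(A_n)<\infty$. Then (\ref{G}) shows that $\E T_\xi<\infty$, for this and for every other admissible sequence.

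\textbf{Step 1. Reductions.} Put $\xi_j'=1+\sum_{n:\bar n=j}2^{-\theta(j-n)/2}\xi_n$ for $j\in N$, and $\xi_j'=0$ otherwise. By (\ref{blocks}) and concavity,
\[
H_n(\xi_n)\leq2\cdot2^{-\theta(\bar n-n)/2}H_{\bar n}(\xi'_{\bar n}),
\]
so $T_\xi\leq CT_{\xi'}$. After truncating and rounding, we may thus assume that $\xi_n=0$ for $n\notin N$, and that the non zero values $t$ of $\xi_n$ are powers of $2$ in $[1,\tau_n]$. For $i\geq0$ let
\[
E_i=\{2^i\leq T_\xi<2^{i+1}\},\qquad V_i=\P(E_i),\qquad V_{i,n,t}=\P(E_i\cap\{\xi_n=t\}).
\]
Then $4^iV_i\leq\sum_{n,t}H_n(t)^2V_{i,n,t}\leq4^{i+1}V_i$, and $H_n(t)\leq2^{i+1}$ when $V_{i,n,t}>0$.

Call a triple good if $V_{i,n,t}\geq1/\tau_n$. Call a level $i$ good if its good triples contribute more than $4^{i-1}V_i$ to the above sum. We claim that we can arrange
\begin{equation}\label{good}
\sum_{i\text{ good}}V_i\Phi(2^i)=\infty.
\end{equation}
If $\sum_{n\in N}\Phi(h_n)/\tau_n=\infty$, we change $\xi$. For large $n\in N$ we take disjoint events of probabilities $1/\tau_n$. We let $\xi_n$ be $\tau_n$, rounded down to a power of $2$, on the $n$-th event, and $0$ elsewhere. Every triple of positive probability is then good, and (\ref{good}) holds.

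Suppose that this series converges. The numbers $H_n(t)$ grow geometrically along the powers of $2$ in $[1,\tau_n]$. So a level which is not good satisfies
\[
4^iV_i\leq C\sum_{n\in N}(h_n\wedge2^i)^2(V_i\wedge\tau_n^{-1}).
\]
By Lemma \ref{lacunary} a), these levels contribute a finite amount to $\sum V_i\Phi(2^i)=\infty$. Again (\ref{good}) holds.

For each good level we keep finitely many good triples which still contribute more than $4^{i-1}V_i$.

\textbf{Step 2. Packets.} Given $n$ and $1\leq t\leq\tau_n$, let $r=r(n,t)$ be the largest power of $2$ with $r^{\ell+m}\leq\beta_e(t)\omega_n2^{-n}$. Then
\begin{equation}\label{scale}
r^d\leq1/\tau_n,\qquad H_n(t)r^\ell\leq\omega_nt,\qquad H_n(t)r^{-m}\leq C2^ne^{-1}(t).
\end{equation}
For a dyadic cube $\Gamma$ of side at least $r$ we define the packet
\[
W(x)=H_n(t)\,r^q\sum_{Q\subset\Gamma,\ r_Q=r}(\partial_1^kv)\big((x-x_Q)/r\big),
\]
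where each dyadic cube is counted once. By (\ref{scale}),
\begin{equation}\label{packet}
\|W\|_{-k}\leq C\omega_nt|\Gamma|,\qquad|\partial_\alpha W|\leq C2^ne^{-1}(t)1_\Gamma\quad(|\alpha|\leq m+q).
\end{equation}
To add packets we use the following inequality, in which $t$ runs over finitely many powers of $2$ and $0\leq\vartheta_t\leq1$:
\begin{equation}\label{add}
e\Big(\sum_t\vartheta_te^{-1}(t)\Big)\leq C\sum_tt\,\vartheta_t.
\end{equation}
It holds for $\vartheta_t\in\{0,1\}$, since $e^{-1}(t)$ grows geometrically by (\ref{growth}). The general case follows by convexity.

\textbf{Step 3. The counterexample.} We round volumes down to powers of $2^{-d}$. Since $\sum V_i\leq1$, we can choose disjoint dyadic cubes $Q_i\subset[0,1)^d$, one for each good level, with volumes $V_i$ rounded. For each retained triple $(i,n,t)$ we choose uniformly a dyadic cube $\Gamma\subset Q_i$ with volume $V_{i,n,t}$ rounded. Its side is at least $r(n,t)$, because the triple is good. We place the packet $W$ on $\Gamma$ with a random sign. All these choices are independent.

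Let $f_i$ be the sum of the packets of level $i$, and let $Y=\partial_1^qf_i(x)$ with $x$ uniform in $Q_i$. Given $x$, $Y$ is a sum of independent symmetric variables bounded by $C2^i$, with total variance at most $C4^i$. So $\E Y^4\leq C16^i$. On the other hand
\[
\E Y^2=\|\partial_1^\ell v\|_2^2\sum H_n(t)^2|\Gamma|/|Q_i|\geq c4^i.
\]
By H\"older's inequality $\E|Y|\geq c_22^i$ for some $c_2>0$. We fix a realization and multiply it by a factor in $(0,1]$, in such a way that $\|\partial_1^qf_i\|_1=c_22^i|Q_i|$.

We have $\|f_i\|_1\leq\|\partial_1^qf_i\|_1$ and $\sum2^iV_i\leq\E T_\xi<\infty$. So $f=\sum f_i$ and $\partial_1^qf=\sum\partial_1^qf_i$ converge in $L^1$. Jensen's inequality and (\ref{good}) give
\[
\int\Phi(\partial_1^qf)\geq\sum_{i\text{ good}}|Q_i|\Phi(c_22^i)=\infty.
\]
Let $g_n$ be the sum of the packets with index $n$, and let $\Gamma_{n,t}$ be the union of the cubes used for the pair $(n,t)$. These cubes are disjoint, and $\sum_tt|\Gamma_{n,t}|\leq\E\xi_n\leq C$. By (\ref{packet}) and (\ref{add}), $g_n$ satisfies (\ref{pieces}). The packets are absolutely summable in $d_k$, so $f=\sum_{n\in N}g_n\in B_\omega$.

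\textbf{Step 4. Positivity.} Assume the additional hypothesis of iii). With $r=r(n,t)$ put
\[
U_{n,t}=H_n(t)\,r^q\,\phi_r*1_{\Gamma_{n,t}},\qquad U=C\sum_{n,t}U_{n,t},
\]
where $C$ is so large that $U\geq|f|$. By (\ref{scale}),
\[
\|U_{n,t}\|_1\leq Ct|\Gamma_{n,t}|\min\{\omega_nr^{-k},2^nr^{m+q}\}\leq Ct|\Gamma_{n,t}|\big(2^{\frac{nk}{m+q}}\omega_n\big)^{\frac{m+q}{m+\ell}}.
\]
So $U\in L^1$. We check that $U\in B_\omega$.

Fix $b>1$ with $bk/(m+q)<\eta$. Given $j$, keep the terms with $n\leq j$. For $n>j$ replace $U_{n,t}$ by $K_s*U_{n,t}$, where $s=1\wedge r2^{b(n-j)/(m+q)}$. Each replacement costs at most $Cs^k\|U_{n,t}\|_1$ in $d_k$. The total error is at most
\[
C\sum_{n>j}2^{bk(n-j)/(m+q)}\omega_n\leq C\omega_j.
\]
The terms with $s=1$ have total norm at most $C\|U\|_1$ in $W^{m+q,e}$. For any other term, the derivatives of order at most $m+q$ are bounded by $C2^{n-b(n-j)_+}e^{-1}(t)\vartheta_{n,t}$, where $0\leq\vartheta_{n,t}\leq1$ and $\int\vartheta_{n,t}\leq|\Gamma_{n,t}|$. By (\ref{add}), the approximation has norm at most $C\sum_n2^{n-b(n-j)_+}\leq C2^j$.

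Thus $U$ and $U+f$ are non negative elements of $B_\omega$. At least one of them is not in $W^{q,\Phi}_{loc}$, and we normalize it. $\square$

\section{Explicit conditions}\label{sect-expl}

\subsection{Series tests}

\textbf{Proof of Theorem \ref{tests}.} Assume $(C_\Phi)$, and let $t_n$ attain the maximum in $\Lambda_n$. Take $\xi_n=t_n1_{\Omega_n}$ with independent events $\Omega_n$ of probabilities $1/t_n$. Since $T_\xi<\infty$ almost surely, the three series theorem gives $\sum(1\wedge H_n(t_n))^2/t_n<\infty$. So the $\Lambda_n$ with $H_n(t_n)\leq1$ are summable, and $\sum1/t_n<\infty$ over the other indices. For these other indices, apart from finitely many, we can take the $\Omega_n$ disjoint. Then $\E\Phi(T_\xi)$ is the sum of their $\Lambda_n$. This proves the first implication. The second follows from $\Phi(h_n)/\tau_n\leq\Lambda_n+1/\tau_n$.

For the converses, it suffices to bound $\E\Phi(T_\xi)$ uniformly over finite sequences with $\E\xi_n\leq1$. We write again $E_i=\{2^i\leq T_\xi<2^{i+1}\}$ and $V_i=\P(E_i)$ for $i\geq0$.

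a) The function $\Phi_2(t)/t^2$ is almost decreasing, so
\[
\Phi_2(T_\xi)\leq C\sum_n\Phi_2(H_n(\xi_n))\leq C\sum_n\Lambda_n(1\vee\xi_n).
\]

b) Here $\theta\leq1/2$, so $\psi(t)^2/t$ is non decreasing. After dropping finitely many indices we have $A_n\leq1$. Put $X_{n,i}=(1\wedge2^{-i}H_n(\xi_n))^2$. Then $\sum_nX_{n,i}\geq1$ on $E_i$.

If $h_n\geq2^i$, choose $t\in[1,\tau_n]$ with $H_n(t)=2^i$. Then $X_{n,i}\leq\xi_n/t\leq\Lambda_n\xi_n/\Phi(2^i)$. If $h_n<2^i$, then $X_{n,i}\leq(2^{-i}h_n)^2(1\wedge\xi_n/\tau_n)$. Integrating over $E_i$ gives
\[
V_i\leq\frac1{\Phi(2^i)}\sum_n\Lambda_n\E(\xi_n1_{E_i})+\sum_n(1\wedge2^{-i}h_n)^2(V_i\wedge\tau_n^{-1}).
\]
The levels at which the first term is at least $V_i/2$ contribute at most $2\sum\Lambda_n$ to $\sum V_i\Phi(2^i)$. Lemma \ref{lacunary} a) covers the other levels.

c) We have $H_n(\xi_n)\leq Ch_n\big(1\wedge\frac{1\vee\xi_n}{\tau_n}\big)^{1/s}$, and $2^i\leq\sum_nH_n(\xi_n)$ on $E_i$. Averaging over $E_i$ and using Jensen's inequality gives $2^i\leq C\sum_nh_n(1\wedge(V_i\tau_n)^{-1/s})$. So Lemma \ref{lacunary} b) applies. $\square$

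\begin{remark}
In general $(C_\Phi)$ is strictly stronger than $\sum\Lambda_n<\infty$. Take $e(t)=|t|^p$ with $p_\theta>2$, $\Phi(t)\asymp t^{p_\theta}(\ln t)^{p_\theta/2}$ and $A_n\asymp1/n$. Then $\Lambda_n\leq C(n^{-2}+n^{-p_\theta/2})$. Now let $\xi_n=\tau_{2^j}1_{\Omega_j}$ for $2^j\leq n<2^{j+1}$ and large $j$, with disjoint events of probabilities $1/\tau_{2^j}$. Each $\Omega_j$ contributes at least a constant to $\E\Phi(T_\xi)$.
\end{remark}

\subsection{The critical exponent}

\textbf{Proof of Corollary \ref{exponent}.} i) Put $y_n=e^{-1}(\tau_n)$, which grows geometrically. By (\ref{eps}), $e(h_n)/\tau_n=e(\varepsilon_ny_n)/e(y_n)$. This is comparable to $\varepsilon_n^p$ when $y_n^{-1/2}\leq\varepsilon_n\leq1$. For smaller $\varepsilon_n$ both quantities are at most $y_n^{-1/2}$, and for larger $\varepsilon_n$ both are at least one. So $\sum e(h_n)/\tau_n$ and $\sum\varepsilon_n^p$ converge together, and the condition is necessary by Theorem \ref{tests}. For $p=1$ it is sufficient by Remark \ref{compare}. For $p>1$ we have $p_\theta<p$, and Theorem \ref{tests} c) applies with $p_\theta<s<s'<p$.

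ii) Up to a logarithmic factor, $\omega^{(a)}(R)$ is comparable to $R^{-(\ell+d-d/p)/m}$. If $p>1$ or $q\geq1$, this exponent exceeds $k/(m+q)$, and the claim follows from i) and Theorem \ref{main} iii). From now on $p=1$ and $q=0$. Then
\[
A_n=\varepsilon_n\beta_e(\tau_n)^{\theta-1}\asymp n^{-a-\gamma(1-\theta)},\qquad a_*=(1-\gamma(1-\theta))_+.
\]

\textbf{Step 1.} Let $a>a_*$. Take $\Phi(t)\asymp t(\ln t)^{(\gamma-1)_+}$, so that $\widehat\Phi\geq ce$ at infinity. Since $\ln\tau_n\leq Cn$, we have $\Lambda_n\leq CA_n(1+n^{\gamma-1-\gamma\theta})$, which is summable. We conclude by Theorem \ref{tests} a) and Theorem \ref{laws} i).

\textbf{Step 2.} The class $B_{\omega^{(a)}}$ grows as $a$ decreases, so it remains to find a counterexample for $a=a_*$. If $\gamma=0$, then $G(A_n)\asymp1/n$ and Theorem \ref{laws} iii) applies.

Let $\gamma>0$. For large $n$ put $J=J_n=\lceil2\log_2n\rceil$ if $a_*>0$, and $J=J_n=\lfloor n/(2m)\rfloor$ if $a_*=0$. Define $b_n$ and $r$ by
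\[
b_n=A_n\beta_e(2^J)^{-\theta},\qquad r^{k+m}=\beta_e(2^J)\omega_n2^{-n}.
\]
Then $b_nr^k=\omega_n$, $b_n\beta_e(2^J)r^{-m}=2^n$ and $2^Jr\leq1$. With the one dimensional $\phi$ and $K$, consider the periodic functions of $x_1$
\[
\Pi_{n,0}=2^Jr\sum_{z\in\Z}\phi_r(\cdot-2^Jrz),\qquad\Pi_{n,j}=K_{2^jr}*\Pi_{n,0}\quad(1\leq j\leq J),\qquad\Pi_{n,J+1}=1.
\]
All have mean one. Let $\chi\in C_c^\infty(\R^d)$ be non negative and equal to one on $[0,1]^d$, and put
\[
f=\chi\sum_n\frac{b_n}{J_n}\,\Pi_{n,0}\geq0.
\]
In both cases $\sum b_n/J_n<\infty$, so $f\in L^1$. The peaks of the $n$-th term have height comparable to $2^Jb_n/J\geq2^{J/4}$. By superadditivity of $e$,
\[
\int e(f)\geq c\sum_nb_nJ_n^{\gamma-1}\geq c\sum_nA_nJ_n^{\gamma(1-\theta)-1}=\infty.
\]

Up to a multiple of $\chi$, $f$ is the sum of the functions $g_{n,j}/J_n$, where $g_{n,j}=b_n\chi(\Pi_{n,j}-\Pi_{n,j+1})$ and $0\leq j\leq J_n$. The vanishing moments of $K$, and periodicity when $j=J$, give
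\[
\|g_{n,j}\|_{-k}\leq Cb_n(2^jr)^k=C2^{jk}\omega_n\leq C\omega_{n-jm}.
\]
The derivatives of $g_{n,j}$ of order at most $m$ are bounded by $Cb_n2^{J-j}(2^jr)^{-m}$, and are supported in a set of measure at most $C2^{j-J}$. So
\[
\|g_{n,j}\|_{m,(e)}\leq Cb_n\beta_e(2^J)(2^jr)^{-m}=C2^{n-jm}.
\]
Group the terms according to $n'=n-jm\geq n/2$. Each group has at most $CJ_{n'}$ terms, with coefficients at most $1/J_{n'}$, so its sum satisfies (\ref{pieces}) at index $n'$. As $\omega_n$ decays geometrically, $f\in B_{\omega^{(a)}}$. We normalize $f$. $\square$

\section{Appendix}

\subsection{Lacunary sums}

\begin{lemma}\label{lacunary}
Let $i$ and $n$ run over subsets of $\N$, and let $V_i>0$. Then
\[
\sum_iV_i\Phi(2^i)\leq C\sum_n\Phi(h_n)/\tau_n
\]
in each of the following cases.

a) For every $i$, $\sum_n(1\wedge2^{-i}h_n)^2\big(1\wedge(V_i\tau_n)^{-1}\big)\geq c$.

b) For every $i$, $\sum_n2^{-i}h_n\big(1\wedge(V_i\tau_n)^{-1/s}\big)\geq c$, and $\Phi(t)/t^{s'}$ is almost increasing on $[1,\infty)$ for some $s'>s\geq1$.
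\end{lemma}

\textbf{Proof}. Put $x_n=V_i\tau_n$, and write the hypothesis as $\sum_nz_{n,i}(1\wedge x_n^{-1/s})\geq c$, with $s=1$ in case a). Let $0<\delta<1/(2s)$. Since $\tau_n$ grows geometrically, $\sum_n(x_n\wedge x_n^{-1})^\delta\leq C$. So some $n$ satisfies
\[
z_{n,i}(1\wedge x_n^{-1/s})\geq c(x_n\wedge x_n^{-1})^\delta,
\]
which means $z_{n,i}\geq c\max\{x_n^\delta,x_n^{1/s-\delta}\}$. Therefore
\[
V_i\Phi(2^i)\leq C\sum_n\frac1{\tau_n}\,\Phi(2^i)\min\{z_{n,i}^{1/\delta},z_{n,i}^{s/(1-s\delta)}\}.
\]
Take $\delta<1/P$, and in case b) also $s/(1-s\delta)<s'$. By the growth assumptions on $\Phi$, the product of $\Phi(2^i)$ and the minimum is at most $C\Phi(h_n)2^{-c|i-\log_2h_n|}$. We sum over $i$. $\square$

\subsection{Approximation in total variation}

\begin{proposition}\label{TV}
Let $k=q=0$ and $e,\Phi\in\mathcal E$. Then $B_\omega\subset L^\Phi$ if and only if
\[
f_\omega=\sum_n(\omega_n-\omega_{n+1})\tau_n1_{(0,1/\tau_n)}\in L^\Phi(0,1).
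\]
Otherwise $B_\omega\setminus L^\Phi$ contains a compactly supported probability law.
\end{proposition}

\textbf{Proof}. Put $r_n=\tau_n^{-1/d}$. Then (\ref{tau}) reads $2^nr_n^m=\omega_n\beta_e(\tau_n)$.

An element of $B_\omega$ is a limit in total variation of integrable functions, so it has a density $f$. Let $f_n=K_{r_n}*f$. Using the approximation of $f$ in $M(2^n)$ and Taylor's formula, we write $f-f_n=u'+u''$ with $\|u'\|_1\leq C\omega_n$ and $\|u''\|_{(e)}\leq C2^nr_n^m$. By Jensen's inequality, $\int_E|f-f_n|\leq C\omega_n$ whenever $|E|\leq1/\tau_n$. The identity
\[
f_{n+1}-f_n=K_{r_{n+1}}*(f-f_n)-K_{r_n}*(f-f_{n+1})
\]
then gives $\|f_{n+1}-f_n\|_\infty\leq C\omega_n\tau_n$. So for $|E|\leq1/\tau_n$
\[
\int_E|f|\leq\frac C{\tau_n}\sum_{j\leq n}\omega_j\tau_j\leq\frac C{\tau_n}\sum_j(\omega_j-\omega_{j+1})\tau_{j\wedge n}=C\int_0^{1/\tau_n}f_\omega.
\]
Since $\tau_{n+1}\leq C\tau_n$, we get $\int_E|f|\leq C\int_0^{|E|}f_\omega$ for all $|E|\leq1$. By the majorization principle of Hardy, Littlewood and P\'olya \cite{BS}, $\int_E\Phi(f)\leq\int_0^1\Phi(Cf_\omega)$ for such $E$. As $f\in L^1$, the condition is sufficient.

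Conversely, consider the probability density $f=\sum_n(\omega_n-\omega_{n+1})\phi_{r_n}$. It belongs to $B_\omega$, because $\omega_n\|\phi_{r_n}\|_{m,(e)}\leq C\omega_nr_n^{-m}\beta_e(\tau_n)=C2^n$. It dominates a function with the same distribution as $cf_\omega$. $\square$

\begin{thebibliography}{99}

\bibitem{BC1} V. Bally, L. Caramellino. Regularity of probability laws by using an interpolation method. arXiv:1211.0052.

\bibitem{BC2} V. Bally, L. Caramellino. Convergence and regularity of probability laws by using an interpolation method. \emph{Ann. Probab.} 45 (2017). arXiv:1409.3118.

\bibitem{BS} C. Bennett, R. Sharpley. \emph{Interpolation of Operators}. Academic Press, 1988.

\bibitem{BKZ} V. I. Bogachev, E. D. Kosov, G. I. Zelenov. Fractional smoothness of distributions of polynomials and a fractional analog of the Hardy--Landau--Littlewood inequality. arXiv:1602.05207.

\bibitem{CL} A. Caetano, H.-G. Leopold. On generalized Besov and Triebel--Lizorkin spaces of regular distributions. arXiv:1210.0795.

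\bibitem{CDDD} A. Cohen, W. Dahmen, I. Daubechies, R. DeVore. Harmonic analysis of the space BV. \emph{Rev. Mat. Iberoamericana} 19 (2003).

\bibitem{DR} A. Debussche, M. Romito. Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise. \emph{Probab. Theory Related Fields} 158 (2014).

\bibitem{DSSVY} \'O. Dom\'inguez, A. Seeger, B. Street, J. Van Schaftingen, P.-L. Yung. Spaces of Besov--Sobolev type and a problem on nonlinear approximation. arXiv:2112.05539.

\bibitem{FP} N. Fournier, J. Printems. Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16 (2010). arXiv:0804.3037.

\bibitem{Fr} J. Franke. On the spaces $F^s_{pq}$ of Triebel--Lizorkin type: pointwise multipliers and spaces on domains. \emph{Math. Nachr.} 125 (1986).

\bibitem{Ka} S. Kakutani. On equivalence of infinite product measures. \emph{Ann. of Math.} 49 (1948).

\bibitem{LN} A. K. Lerner, F. Nazarov. Intuitive dyadic calculus: the basics. \emph{Expo. Math.} 37 (2019).

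\bibitem{LRS} K. Le\'snik, T. Roskovec, F. Soudsk\'y. Gagliardo--Nirenberg inequality via a new pointwise estimate. arXiv:2403.07096.

\bibitem{Me} Y. Meyer. \emph{Wavelets and Operators}. Cambridge University Press, 1992.

\bibitem{Ro} M. Romito. A simple method for the existence of a density for stochastic evolutions with rough coefficients. arXiv:1707.05042.

\bibitem{ST} W. Sickel, H. Triebel. H\"older inequalities and sharp embeddings in function spaces of $B^s_{pq}$ and $F^s_{pq}$ type. \emph{Z. Anal. Anwendungen} 14 (1995).

\bibitem{St1} E. M. Stein. Note on the class $L\log L$. \emph{Studia Math.} 32 (1969).

\bibitem{St2} E. M. Stein. \emph{Harmonic Analysis}. Princeton University Press, 1993.

\bibitem{YYZH} Q. Yang, H. Yang, B. Zou, J. He. Peetre conjecture on real interpolation spaces of Besov spaces and Grid K functional. arXiv:2410.03671.

\end{thebibliography}

\end{document}
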